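# A Short Proof of Soundness and Completeness for Mixin Composition Synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessai, Chen, Dudenhefner, Düdder, de'Liguoro and Rehof translate libraries of classes and mixins into repositories of bounded combinatory logic, and show that the translation is sound and partially complete. We give a short, self-contained proof of both theorems. First, every combinatory type is decoded as an intersection type with records, so that soundness holds rule by rule. Second, the translation is extended to record merge one label at a time. Completeness then follows by carrying along a mixin chain the fields that its components supply. No normal forms of types are needed. The argument also yields a smaller bound on the level of substitutions, independent of the synthesis goal.

## 1. Introduction

Records are a standard model of objects since the work of Cardelli [7]. In this model a class maps a state to a record of methods, and a mixin [6] maps a class to a class by merging new methods into that record. Mixin composition synthesis asks for a class $C$ and mixins $M_1,\dots,M_n$ from a library such that $M_n(\cdots(M_1\,C)\cdots)$ has a prescribed type.

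Bessai et al. [1] reduce this problem to inhabitation in bounded combinatory logic. Their source system has a type operator $+$ for record merge. It is not monotone in its second argument and has no counterpart in the target system. A mixin is therefore represented by one arrow for the methods it defines, and one schematic arrow for each label it leaves alone. The main result [1, Theorems 5.4 and 5.5] has two halves:

- *Soundness:* a chain typed in the repository has the corresponding type in the record calculus.
- *Partial completeness:* a chain typed from the declared types of its components is typed in the repository, using substitutions of an explicitly bounded level.

Here we prove both halves directly from the rules of the two systems.

For soundness, we read the repository as a fragment of the record calculus. Each constructor is interpreted by a monotone operation that distributes over intersection, and every derivation becomes a derivation in the record calculus.

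For completeness, we do not translate the given derivation. We use it only to learn that each mixin's requirements are met, and then type the chain with the fields that the class and the preceding mixins supply. Merging only selects among existing fields, so their level never grows.

### 1.1. Contributions

- Soundness is proved for all combinatory terms, by one induction on derivations (Theorem 5.5).
- Partial completeness is proved with a level bound that does not depend on the goal and does not exceed the original bound (Theorem 5.7).
- The theory of record normal forms underlying the original proof is replaced by a label-wise check of the subtyping axioms (Lemma 5.4).

No result of [1], or of any other paper, is assumed. The complexity bound for inhabitation in [1] is a separate result, which we neither use nor reprove.

### 1.2. Organization

Section 2 discusses earlier work. Section 3 recalls the record calculus and proves two lemmas about it. Section 4 recalls bounded combinatory logic. Section 5 treats the translation and proves the two theorems. Section 6 concludes.

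## 2. Related Work

The calculi, the translation of merge-free types and the repository are those of [1], which develops [2, 3]. The conference version [2] represents absent labels differently, by auxiliary combinators. We know of no proof of the two theorems for the present repository other than the one in [1].

### 2.1. Type Systems for Records and Mixins

Types for record merge were studied by Cook, Hill and Canning [8] and by Wand [14]. Describing a record label by label, with a marker for absence, is the idea behind the systems of Rémy [12] and Wand [14]. We borrow it for Definition 5.3.

The intersection types are those of Barendregt, Coppo and Dezani-Ciancaglini [4]. The operation of Definition 3.4 is application in their filter model, restricted to principal filters, and its monotonicity is a form of their inversion property for arrows. Least result types of applications are also familiar from semantic subtyping [10] and finite combinatory logic [5]. We claim no novelty for this device. Laurent [11] and Siek [13] obtain inversion properties by eliminating transitivity, in systems without $+$.

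Lemma 3.7, on labels preserved by a mixin, is from [1]. We include a direct version of its proof.

### 2.2. Synthesis by Type Inhabitation

Bounded combinatory logic was introduced in [9] and extended with constructors in [1]. There the two theorems are derived from a soundness lemma and a completeness lemma for the type of a single mixin. These lemmas rest on normal forms of record types, on laws for their label sets, and on the invariance of type equality under translation. The final inductions along the chain are only indicated.

Our route avoids this development. It also covers three cases that the argument in [1] leaves untreated:

1. A repository derivation may use instances that are not translations of any type. The decoding of Definition 5.1 is total, so these need no special treatment.
2. An inclusion between merge-free types may pass, by transitivity, through types containing $+$. Lemma 5.4 applies to all types.
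3. The substitutions chosen in the completeness proof of [1] can exceed the stated level bound (Example 5.8). Ours respect it by construction.

## 3. Intersection Types for Mixins and Classes

### 3.1. Intersection and record types

**Definition 3.1 (Terms and types).** Let $a$ range over type constants and $l$ over labels. Terms, records, types and record types are given by

$$
\begin{aligned}
M,N &::= x \mid \lambda x.M \mid MN \mid M.l \mid R \mid M\oplus R,\\
R &::= \langle l_i=M_i \mid i\in I\rangle \qquad (I \text{ finite}),\\
\mathbb T\ni\sigma,\tau,\theta &::= a \mid \omega \mid \sigma\to\tau \mid \sigma\cap\tau \mid \rho,\\
\mathbb T_{\langle\rangle}\ni\rho,\pi &::= \langle\rangle \mid \langle l:\sigma\rangle \mid \rho_1+\rho_2 \mid \rho_1\cap\rho_2 .
\end{aligned}
$$

We write $\mathit{lbl}(R)=\{l_i\mid i\in I\}$. For record types, $\mathit{lbl}(\langle\rangle)=\emptyset$ and $\mathit{lbl}(\langle l:\sigma\rangle)=\{l\}$, and $\mathit{lbl}$ sends both $+$ and $\cap$ to union.

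The symbol $\equiv$ denotes syntactic identity, and $\sigma=\tau$ means $\sigma\le\tau$ and $\tau\le\sigma$. The operators $\cap$ and $+$ bind more tightly than $\to$.

**Definition 3.2 (Type inclusion).** The relation $\le$ is the least preorder on $\mathbb T$ in which $\omega$ is a greatest element, $\cap$ is a binary meet, and the following rules hold.

*Arrow rules:*

- (A1) $\omega\le\omega\to\omega$
- (A2) $(\sigma\to\tau_1)\cap(\sigma\to\tau_2)\le\sigma\to\tau_1\cap\tau_2$
- (A3) $\sigma_2\le\sigma_1$ and $\tau_1\le\tau_2$ imply $\sigma_1\to\tau_1\le\sigma_2\to\tau_2$

*Record rules:*

- (R1) $\langle l:\sigma\rangle\le\langle\rangle$
- (R2) $\langle l:\sigma\rangle\cap\langle l:\tau\rangle\le\langle l:\sigma\cap\tau\rangle$
- (R3) $\sigma\le\tau$ implies $\langle l:\sigma\rangle\le\langle l:\tau\rangle$
- (R4) $\rho+\langle\rangle=\langle\rangle+\rho=\rho$
- (R5) $(\rho_1+\rho_2)+\rho_3=\rho_1+(\rho_2+\rho_3)$
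- (R6) $(\rho_1\cap\rho_2)+\rho_3=(\rho_1+\rho_3)\cap(\rho_2+\rho_3)$
- (R7) $\langle l:\sigma\rangle+(\langle l:\tau\rangle\cap\rho)=\langle l:\tau\rangle\cap\rho$
- (R8) $\langle l:\sigma\rangle+(\langle l':\tau\rangle\cap\rho)=\langle l':\tau\rangle\cap(\langle l:\sigma\rangle+\rho)$ for $l\ne l'$
- (R9) $\rho_1\le\rho_2$ implies $\rho_1+\rho\le\rho_2+\rho$
- (R10) $\rho_1=\rho_2$ implies $\rho+\rho_1=\rho+\rho_2$

We shall prove several maps monotone by induction on the derivation of an inclusion. Each of them sends $\omega$ to a greatest element and $\cap$ to a meet. The cases of reflexivity, transitivity, $\omega$ and $\cap$ are then automatic, and we list only the remaining ones.

**Definition 3.3 (Type assignment).** A context $\Gamma$ assigns types to finitely many variables. With $R\equiv\langle l_i=M_i\mid i\in I\rangle$, the rules are

$$
\frac{x:\sigma\in\Gamma}{\Gamma\vdash x:\sigma}\,(\mathit{Ax})\qquad
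\frac{\Gamma,x:\sigma\vdash M:\tau}{\Gamma\vdash\lambda x.M:\sigma\to\tau}\,({\to}I)\qquad
\frac{\Gamma\vdash M:\sigma\to\tau\quad\Gamma\vdash N:\sigma}{\Gamma\vdash MN:\tau}\,({\to}E)
$$

$$
\frac{\Gamma\vdash M:\sigma\quad\Gamma\vdash M:\tau}{\Gamma\vdash M:\sigma\cap\tau}\,(\cap)\qquad
\frac{}{\Gamma\vdash M:\omega}\,(\omega)\qquad
\frac{\Gamma\vdash M:\sigma\quad\sigma\le\tau}{\Gamma\vdash M:\tau}\,(\le)
$$

$$
\frac{}{\Gamma\vdash R:\langle\rangle}\,(\langle\rangle)\qquad
\frac{\Gamma\vdash M_j:\sigma\quad j\in I}{\Gamma\vdash R:\langle l_j:\sigma\rangle}\,(\mathit{rec})\qquad
\frac{\Gamma\vdash M:\langle l:\sigma\rangle}{\Gamma\vdash M.l:\sigma}\,(\mathit{sel})
$$

$$
\frac{\Gamma\vdash M:\rho_1\quad\Gamma\vdash R:\rho_2\quad \mathit{lbl}(R)=\mathit{lbl}(\rho_2)}{\Gamma\vdash M\oplus R:\rho_1+\rho_2}\,(+)
$$

A term is *applicative* if it is built from variables by application. The following operation computes a lower bound for all types of such a term.

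**Definition 3.4 (Application of types).** Put

$$
(\sigma\to\tau)\cdot\theta\equiv\tau\ \text{ if }\theta\le\sigma,\qquad
(\sigma\cap\tau)\cdot\theta\equiv(\sigma\cdot\theta)\cap(\tau\cdot\theta),
$$

and let $\sigma\cdot\theta\equiv\omega$ in all other cases. Given $\Gamma$, define $\mu$ on applicative terms by $\mu(PQ)\equiv\mu(P)\cdot\mu(Q)$ and $\mu(x)\equiv\Gamma(x)$, with $\mu(x)\equiv\omega$ if $x$ is not declared.

**Lemma 3.5.**

1. No record type $\rho$ satisfies $\omega\le\rho$.
2. If $\sigma\le\tau$, then $\sigma\cdot\theta\le\tau\cdot\theta$.
3. If $P$ is applicative and $\Gamma\vdash P:\tau$, then $\mu(P)\le\tau$.

*Proof.* (1) Send record types to $0$, send constants, arrows and $\omega$ to $1$, and send $\cap$ to the minimum. This map is monotone, since the right side of an arrow rule goes to $1$ and the left side of a record rule goes to $0$.

(2) For (A1) and the record rules, the right side is sent to a type equal to $\omega$. The same holds for (A2) and (A3), unless $\theta$ is below the source of the arrow on the right. In that case $\theta$ is also below the sources on the left. The claim then reads $\tau_1\cap\tau_2\le\tau_1\cap\tau_2$ for (A2), and is the premise $\tau_1\le\tau_2$ for (A3).

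(3) Use induction on the typing derivation. The rules $(\mathit{Ax})$, $(\omega)$, $(\cap)$ and $(\le)$ are immediate. For $({\to}E)$ we have $\mu(P)\le\sigma\to\tau$ and $\mu(Q)\le\sigma$. By (2), $\mu(PQ)\le(\sigma\to\tau)\cdot\mu(Q)\equiv\tau$. No other rule types an applicative term. ∎

### 3.2. Class and mixin combinators

**Definition 3.6.** Let $\mathbf Y\equiv\lambda f.(\lambda x.f(xx))(\lambda x.f(xx))$. *Classes* and *mixins* are closed terms of the respective forms

$$
\begin{aligned}
C&\equiv\mathbf Y(\lambda\mathsf{myClass}\,\lambda\mathsf{state}.\,R),\\
M&\equiv\lambda\mathsf{argClass}.\,\mathbf Y(\lambda\mathsf{myClass}\,\lambda\mathsf{state}.\,(\mathsf{argClass}\ \mathsf{state})\oplus R).
\end{aligned}
$$

The *labels defined by* $M$ are the elements of $L_M=\mathit{lbl}(R)$.

**Lemma 3.7 (Label preservation).** If $M$ is a mixin, $l\notin L_M$ and $\theta\equiv\sigma\to\langle l:\tau\rangle$, then $\vdash M:\theta\to\theta$.

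*Proof.* Let $L_M=\{l_1,\dots,l_p\}$ and

$$\rho\equiv\langle l_1:\omega\rangle\cap(\cdots\cap(\langle l_p:\omega\rangle\cap\langle\rangle)\cdots).$$

The record $R$ has type $\rho$ in every context. By $p$ uses of (R8) and one of (R4), we have $\langle l:\tau\rangle+\rho\le\langle l:\tau\rangle$.

Assume $\mathsf{argClass}:\theta$, $\mathsf{myClass}:\omega$ and $\mathsf{state}:\sigma$. Then $(+)$ and $(\le)$ give $(\mathsf{argClass}\ \mathsf{state})\oplus R$ the type $\langle l:\tau\rangle$. So the argument of $\mathbf Y$ has type $\omega\to\theta$.

Finally, $\mathbf Y$ has type $(\omega\to\theta)\to\theta$, because under $f:\omega\to\theta$ the term $\lambda x.f(xx)$ has both types $\omega\to\theta$ and $\omega$. ∎

## 4. Bounded Combinatory Logic

**Definition 4.1 (Types with constructors).** Let $\alpha$ range over type variables and $c$ over unary constructors. Put

$$\mathbb T_{\mathbb C}\ni\sigma,\tau::=a\mid\alpha\mid\omega\mid\sigma\to\tau\mid\sigma\cap\tau\mid c(\tau).$$

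Inclusion is defined as in Definition 3.2, with the record rules replaced by the *constructor rules*

$$\sigma\le\tau\ \Rightarrow\ c(\sigma)\le c(\tau),\qquad c(\sigma)\cap c(\tau)\le c(\sigma\cap\tau).$$

In particular, $c(\sigma)\cap c(\tau)=c(\sigma\cap\tau)$.

Constants, variables and $\omega$ have *level* $0$. The level of an intersection is the maximum of the levels of its operands. Arrows and constructors add one to that maximum. The level of a substitution is the greatest level of its values.

**Definition 4.2 (Type assignment).** A *repository* $\Delta$ assigns types in $\mathbb T_{\mathbb C}$ to finitely many combinator names. *Combinatory terms* are built from these names by application. The judgment $\Delta\vdash_k E:\tau$ is generated by $({\to}E)$, $(\cap)$, $(\le)$ and

$$\frac{X:\tau\in\Delta\qquad \operatorname{level}(S)\le k}{\Delta\vdash_k X:S(\tau)}\,(\mathrm{Var}).$$

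## 5. Mixin Composition Synthesis by Type Inhabitation

Fix a finite set $\mathcal L$ of labels. A type in $\mathbb T$ is *plain* if it contains no $+$ and all its labels lie in $\mathcal L$.

### 5.1. Records as Constructors

Take constructors $\langle\!\langle\cdot\rangle\!\rangle$ and $l(\cdot)$ for $l\in\mathcal L$. The translation of [1] is defined exactly on the plain types, by

$$
\begin{aligned}
[\![\omega]\!]&\equiv\omega, & [\![\sigma\to\tau]\!]&\equiv[\![\sigma]\!]\to[\![\tau]\!], & [\![\langle\rangle]\!]&\equiv\langle\!\langle\omega\rangle\!\rangle,\\
[\![a]\!]&\equiv a, & [\![\sigma\cap\tau]\!]&\equiv[\![\sigma]\!]\cap[\![\tau]\!], & [\![\langle l:\tau\rangle]\!]&\equiv\langle\!\langle l([\![\tau]\!])\rangle\!\rangle\quad(l\in\mathcal L).
\end{aligned}
\tag{1}
$$

For soundness we need a map in the opposite direction.

**Definition 5.1 (Decoding).** The map $(\cdot)^\circ:\mathbb T_{\mathbb C}\to\mathbb T$ fixes constants and $\omega$, commutes with $\to$ and $\cap$, and satisfies

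$$\langle\!\langle\tau\rangle\!\rangle^\circ\equiv\langle\rangle\cap\tau^\circ,\qquad l(\tau)^\circ\equiv\langle l:\tau^\circ\rangle .$$

Variables, and types headed by any other constructor, are sent to $\omega$.

**Lemma 5.2.** Decoding is monotone, and $[\![\theta]\!]^\circ=\theta$ for every plain $\theta$.

*Proof.* Arrow rules decode to arrow rules. The constructor rules for $l(\cdot)$ decode to (R3) and (R2). Those for $\langle\!\langle\cdot\rangle\!\rangle$ hold because intersecting with $\langle\rangle$ is monotone and distributes over $\cap$. For other constructors both sides equal $\omega$.

The equation follows by induction on $\theta$, using $\langle\rangle\cap\omega=\langle\rangle$ and, by (R1), $\langle\rangle\cap\langle l:\tau\rangle=\langle l:\tau\rangle$. ∎

For completeness we extend the translation to all of $\mathbb T$. Adjoin to $\mathbb T_{\mathbb C}$ an element $\top$, read as "absent", which lies strictly above every type, including $\omega$. For $u,v\in\mathbb T_{\mathbb C}\cup\{\top\}$ put

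$$
u\cap\top\equiv\top\cap u\equiv u,\qquad
u+v\equiv\begin{cases}u&\text{if }v\equiv\top,\\ v&\text{otherwise.}\end{cases}
$$

**Definition 5.3 (Fields).** For $\theta\in\mathbb T$ and $l\in\mathcal L$, define the *field* $\theta.l$ and the type $[\![\theta]\!]$ by simultaneous recursion on $\theta$. The fields are

$$
\langle l:\tau\rangle.l\equiv[\![\tau]\!],\qquad
(\sigma\cap\tau).l\equiv\sigma.l\cap\tau.l,\qquad
(\rho_1+\rho_2).l\equiv\rho_1.l+\rho_2.l,
$$

and $\theta.l\equiv\top$ in all other cases. The translation is given by the clauses (1) where one applies. The remaining types are the record types $\rho\equiv\rho_1+\rho_2$ and $\rho\equiv\langle l:\tau\rangle$ with $l\notin\mathcal L$. For these it is given by

$$
[\![\rho]\!]=\langle\!\langle\omega\rangle\!\rangle\ \cap\bigcap_{l\in\mathcal L,\ \rho.l\not\equiv\top}\langle\!\langle l(\rho.l)\rangle\!\rangle .
\tag{2}
$$

Equation (2) in fact holds for every record type. For $\langle\rangle$ it is immediate. For $\langle l:\tau\rangle$ with $l\in\mathcal L$ it follows from $\langle\!\langle\sigma\rangle\!\rangle\le\langle\!\langle\omega\rangle\!\rangle$. It passes to intersections because constructors distribute over $\cap$. Note also that, for $l\in\mathcal L$, we have $\rho.l\not\equiv\top$ exactly when $l\in\mathit{lbl}(\rho)$.

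**Lemma 5.4.** If $\sigma\le\tau$ in $\mathbb T$, then $[\![\sigma]\!]\le[\![\tau]\!]$, and $\sigma.m\le\tau.m$ for all $m\in\mathcal L$.

*Proof.* We prove both claims in one induction. An arrow rule translates to the same rule of $\mathbb T_{\mathbb C}$, and all fields of its right side are $\top$.

Both sides of a record rule are record types, and the right side of (2) is monotone in the fields. So it suffices to compare the fields at each label $m$.

- (R1)–(R3). In (R1) the right field is $\top$. In (R2) the two fields coincide. In (R3) both are $\top$ if $m\ne l$, and for $m=l$ the induction hypothesis gives $[\![\sigma]\!]\le[\![\tau]\!]$.
- (R4)–(R6). The element $\top$ is a unit for $+$. The equations $(u+v)+w=u+(v+w)$ and $(u\cap v)+w=(u+w)\cap(v+w)$ are trivial if $w\equiv\top$. Otherwise all four sides equal $w$.
- (R7), (R8). If $m\ne l$, then $\langle l:\sigma\rangle$ contributes $\top$, and deleting it makes the two sides identical. Let $m=l$. In (R7) the right operand of $+$ has a field other than $\top$, which prevails. In (R8) the type $\langle l':\tau\rangle$ contributes $\top$, and deleting it makes the two sides identical.
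- (R9), (R10). The operation $u+v$ is monotone in $u$. It respects $=$ in $v$, because $\top$ is equal only to itself. Now apply the induction hypothesis. ∎

### 5.2. Mixin Composition

As in [1], a library consists of finite sets $\mathcal C$ of classes and $\mathcal M$ of mixins, with the following data.

- Each $C\in\mathcal C$ has plain types $\sigma_C,\rho_C$ with $\vdash C:\sigma_C\to\rho_C$.
- Each $M\in\mathcal M$ has plain types $\sigma_M,\rho^1_M,\rho^2_M$ with $\mathit{lbl}(\rho^2_M)=L_M$ and

$$
\vdash M:(\sigma_M\to\rho\cap\rho^1_M)\to(\sigma_M\to\rho+\rho^2_M)\qquad\text{for all }\rho\in\mathbb T_{\langle\rangle}.
\tag{$\star$}
$$

The repository $\Delta$ contains $C:[\![\sigma_C\to\rho_C]\!]$ for each class. For each mixin it contains $M:\tau_M$, where

$$
\begin{aligned}
\tau_M\equiv{}&\big(([\![\sigma_M]\!]\to[\![\rho^1_M]\!])\to([\![\sigma_M]\!]\to[\![\rho^2_M]\!])\big)\\
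&\cap\bigcap_{l\in\mathcal L\setminus L_M}\big(([\![\sigma_M]\!]\to\langle\!\langle l(\alpha_l)\rangle\!\rangle)\to([\![\sigma_M]\!]\to\langle\!\langle l(\alpha_l)\rangle\!\rangle)\big).
\end{aligned}
$$

A combinatory term over $\Delta$ is also read as a closed term of the record calculus, by replacing each name with the class or mixin it denotes. We write $E\gg M$ for $M\,E$, associating to the left.

**Theorem 5.5 (Soundness).** Let $k\in\mathbb N$, let $E$ be a combinatory term and let $\theta$ be plain. If $\Delta\vdash_k E:[\![\theta]\!]$, then $\vdash E:\theta$.

*Proof.* By Lemma 5.2 it suffices to show that $\Delta\vdash_k E:\tau$ implies $\vdash E:\tau^\circ$, for every $\tau\in\mathbb T_{\mathbb C}$. We use induction on the derivation. The rules $({\to}E)$, $(\cap)$ and $(\le)$ decode to the rules of the same name, the last by Lemma 5.2.

Consider $(\mathrm{Var})$. The type of a class $C$ contains no variables and decodes to a type equal to $\sigma_C\to\rho_C$. For a mixin $M$, the conjuncts of $S(\tau_M)$ decode, up to $=$, to

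$$
(\sigma_M\to\rho^1_M)\to(\sigma_M\to\rho^2_M)
$$

and, for $l\in\mathcal L\setminus L_M$, to

$$
(\sigma_M\to\langle l:S(\alpha_l)^\circ\rangle)\to(\sigma_M\to\langle l:S(\alpha_l)^\circ\rangle).
$$

The first is a type of $M$ by $(\star)$ with $\rho\equiv\langle\rangle$. Indeed $\langle\rangle+\rho^2_M=\rho^2_M$ by (R4), and the plain record type $\rho^1_M$ is below $\langle\rangle$ by (R1). The others are types of $M$ by Lemma 3.7. ∎

Theorem 5.4 of [1] is the case $E\equiv C\gg M_1\gg\cdots\gg M_n$ and $\theta\equiv\sigma\to\rho$.

For the converse, call a record type *$k$-small* if each of its fields is $\top$ or has level at most $k$. Two facts follow from Definition 5.3.

- If $\pi$ and $\pi'$ are $k$-small, so is $\pi+\pi'$. Each of its fields is a field of $\pi$ or of $\pi'$.
- A plain $\rho$ with $\operatorname{level}([\![\rho]\!])\le k+2$ is $k$-small. A field $\rho.l\not\equiv\top$ is an intersection of types $\tau$ for which $\langle\!\langle l(\tau)\rangle\!\rangle$ is a conjunct of $[\![\rho]\!]$.

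**Lemma 5.6 (Mixin application).** Let $M\in\mathcal M$, and let $\pi\le\rho^1_M$ be $k$-small. If $\Delta\vdash_k E:[\![\sigma_M\to\pi]\!]$, then $\Delta\vdash_k M\,E:[\![\sigma_M\to\pi+\rho^2_M]\!]$.

*Proof.* Let $K=\{l\in\mathcal L\setminus L_M\mid\pi.l\not\equiv\top\}$. Substitute $\pi.l$ for $\alpha_l$ in $\tau_M$, for each $l\in K$. This substitution has level at most $k$.

Lemma 5.4 gives $[\![\pi]\!]\le[\![\rho^1_M]\!]$, and (2) gives $[\![\pi]\!]\le\langle\!\langle l(\pi.l)\rangle\!\rangle$ for $l\in K$. Hence the first conjunct of the instance, and its conjuncts for $l\in K$, all apply to $E$. Intersecting the results and using (A2), we obtain

$$
\Delta\vdash_k M\,E:[\![\sigma_M]\!]\to\Big([\![\rho^2_M]\!]\cap\bigcap_{l\in K}\langle\!\langle l(\pi.l)\rangle\!\rangle\Big).
$$

Since $\mathit{lbl}(\rho^2_M)=L_M$, the target equals $[\![\pi+\rho^2_M]\!]$ by (2). ∎

**Theorem 5.7 (Partial Completeness).** Let $k\in\mathbb N$ be such that all $[\![\rho_C]\!]$ and $[\![\rho^2_M]\!]$ have level at most $k+2$. Let $\Gamma$ be a finite set of assumptions of the forms

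$$
x_C:\sigma_C\to\rho_C,\qquad
x_M^{\rho'}:(\sigma_M\to\rho'\cap\rho^1_M)\to(\sigma_M\to\rho'+\rho^2_M),
$$

where $C\in\mathcal C$, $M\in\mathcal M$ and $\rho'\in\mathbb T_{\langle\rangle}$. For all $\sigma\in\mathbb T$ and $\rho\in\mathbb T_{\langle\rangle}$, if

$$\Gamma\vdash x_C\gg x_{M_1}^{\rho_1}\gg\cdots\gg x_{M_n}^{\rho_n}:\sigma\to\rho,$$

then

$$\Delta\vdash_k C\gg M_1\gg\cdots\gg M_n:[\![\sigma\to\rho]\!].$$

*Proof.* Write $P_n$ for the chain of variables and $E_n$ for the chain of combinators. All $\rho_C$ and $\rho^2_M$ are $k$-small. By Lemmas 3.5(3) and 5.4, it suffices to prove the following for all $\sigma$ and $\rho$, by induction on $n$:

> If $\mu(P_n)\le\sigma\to\rho$, then $\Delta\vdash_k E_n:[\![\sigma\to\pi]\!]$ for some $k$-small $\pi\le\rho$.

Assume $\mu(P_n)\le\sigma\to\rho$. By Lemma 3.5(2) we have $\mu(P_n)\cdot\sigma\le\rho$. So $\mu(P_n)\cdot\sigma$ is not $\omega$, by Lemma 3.5(1). As $\omega\cdot\theta\equiv\omega$, the head variable of $P_n$ is declared in $\Gamma$, and each application of an arrow displayed below meets the condition of Definition 3.4.

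*Case $n=0$.* From $(\sigma_C\to\rho_C)\cdot\sigma\le\rho$ we get $\sigma\le\sigma_C$ and $\rho_C\le\rho$. Take $\pi\equiv\rho_C$, and use $(\mathrm{Var})$ and Lemma 5.4.

*Case $n>0$.* Put $M\equiv M_n$. We have

$$
\Big(\big((\sigma_M\to\rho_n\cap\rho^1_M)\to(\sigma_M\to\rho_n+\rho^2_M)\big)\cdot\mu(P_{n-1})\Big)\cdot\sigma\ \le\ \rho,
$$

and therefore

$$
\mu(P_{n-1})\le\sigma_M\to\rho_n\cap\rho^1_M,\qquad \sigma\le\sigma_M,\qquad \rho_n+\rho^2_M\le\rho .
$$

The induction hypothesis gives a $k$-small $\pi'\le\rho_n\cap\rho^1_M$ with $\Delta\vdash_k E_{n-1}:[\![\sigma_M\to\pi']\!]$. Take $\pi\equiv\pi'+\rho^2_M$. It is $k$-small, and $\pi\le\rho_n+\rho^2_M\le\rho$ by (R9). By Lemma 5.6, $E_n$ has type $[\![\sigma_M\to\pi]\!]$, which is below $[\![\sigma\to\pi]\!]$ by Lemma 5.4. ∎

In Theorem 5.5 of [1], the goal and the annotations $\rho'$ are plain, and $k$ is the greatest level among the $[\![\rho_C]\!]$, the $[\![\rho^2_M]\!]$ and $[\![\rho]\!]$. This $k$ satisfies our hypothesis, so that theorem is a special case.

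**Example 5.8.** Take a class with $\rho_C\equiv\langle l:a\to a\rangle$, and a mixin with $\sigma_M\equiv\sigma_C$, $\rho^1_M\equiv\langle\rangle$ and $\rho^2_M\equiv\langle l':\omega\rangle$, where $l'\ne l$. For any plain $\theta$, the annotation $\rho_1\equiv\langle l:a\cap\theta\to a\rangle$ gives $x_C\gg x_M^{\rho_1}$ the type $\sigma_C\to\langle l:\omega\rangle$.

The bound of [1] is $3$. Its proof reads the substitution off the annotation, and obtains $\alpha_l\mapsto[\![a\cap\theta\to a]\!]$, whose level grows with $\theta$. Our proof uses the supplied field, $\alpha_l\mapsto a\to a$, which has level $1$.

## 6. Conclusion and Future Work

Soundness of the mixin repository follows from a monotone decoding of its types. Partial completeness follows from a monotone extension of the translation to record merge, together with the observation that a chain only passes on fields supplied by its components. The same observation bounds the level of substitutions in terms of the library alone.

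The semantic types considered in [1] allow mixins to build new field types from old ones by schematic constructors. Such repositories lie outside both the original theorems and ours, and their fields can grow along a chain. It would be useful to identify those for which a bound depending only on the library still exists.
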